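\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Dispersion relation and level crossings of the yrast states of a quantum droplet in a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the lowest-energy state at fixed angular momentum of a quantum droplet in a ring, a problem which has so far been treated numerically. We determine the dispersion relation of a large ring at every density, in terms of a single integral. We prove that the yrast state changes discontinuously with the angular momentum, in rings of suitable length, at every density between $0.1642$ and the equilibrium value $4/9$, and we locate this transition. The transition survives the thermodynamic limit in a narrow interval above the equilibrium density, where the spectrum was thought to be that of an ordinary repulsive gas. Finally, the rigid-body parabola is never the exact yrast energy, and we derive the leading correction to it.
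\end{abstract}

\maketitle

\section{Introduction}

In a mixture of two Bose gases, quantum fluctuations can balance the mean-field energy and produce a self-bound liquid \cite{Petrov}. In one dimension this liquid obeys a Gross-Pitaevskii equation with a repulsive cubic term and an attractive quadratic term \cite{PA}. Its kinks, bubbles and dark solitons on an infinite line have been studied in Refs.~\cite{ME,Kat1,Kat2,POL}, and few-atom droplets in a ring in Ref.~\cite{Lila}.

Our starting point is the work of \"Ogren and Kavoulakis \cite{OK}. They computed numerically the yrast energy $E(\ell)$, the lowest energy at angular momentum $\ell$ per particle, for six choices of the atom number $N$ and of the circumference $L=2\pi R$. They distinguished three ranges of $n_0=N/L$. For ``low'' density, $n_0<1/4$, they described $E(\ell)$ as an exact parabola. For ``high'' density, $n_0>4/9$, they found the behavior of a repulsive condensate. In the ``medium'' range they found, at $n_0=1/3$ and $L=60$, a level crossing between a sound wave and a rotating droplet.

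Yrast states are travelling waves \cite{JSMK}, so the study of Kopyci\'nski {\it et al.} \cite{POL} on the line is also closely related. It found an unstable branch of solitary waves for $1/4<n_0<4/9$, and it concluded from numerical evidence that all solitary waves are stable for $n_0>4/9$. For general nonlinearities on the line, it is known that the energy-momentum diagram may have cusps \cite{Chiron} and that a travelling wave need not minimize the energy \cite{MM}.

Here we solve the minimization problem in the ring without numerical input. There are four main results.

(1) The parabola is not exact in any ring. For fixed $n_0<4/9$ and $L\to\infty$, uniformly in $\ell$,
\begin{align}
E(\ell)={}&E(0)+\frac{N\ell^2}{2R^2}\nonumber\\
&+\frac{32}{27}\,e^{2-2L/3+3N/2}\,[\sin^2\pi\ell+o(1)].
\label{jos}
\end{align}

(2) In a large ring $E(\ell)$ is given at all densities, up to $o(1)$, by Eqs.~(\ref{high}) and (\ref{medium}) below.

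(3) A level crossing occurs, for an interval of values of $L$, at every density $n_t<n_0<4/9$, where
\begin{equation}
n_t=\Big(\frac{27-\sqrt{57}}{48}\Big)^2\approx0.1642 .
\label{nt}
\end{equation}
In a large ring there is a crossing when $n_0=4/9-\kappa/\sqrt L$ with $0\le\kappa<8/9$. As $\kappa$ decreases, it moves from $\ell=0$ to a value $\ell_*$ with $1/4<\ell_*<0.262$.

(4) The crossing persists as $L\to\infty$ in an interval of densities above $4/9$. There a band of solitary waves violates the stability criterion, contrary to the conclusion of Ref.~\cite{POL}. The interval is narrow: the effect is absent for $n_0\ge0.4449$.

In Sec.~II we eliminate the phase of the order parameter. Section III treats the non-rotating problem and Sec.~IV the rotating one. In Sec.~V we analyze the solitary waves and deduce the transitions in a large ring. Section VI contains a summary and the questions that remain open.

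\section{Model}

In the dimensionless units of Ref.~\cite{OK}, $E(\ell)$ is the minimum of
\begin{equation}
\int\Big(\frac12|\Psi'|^2+\frac12|\Psi|^4-\frac23|\Psi|^3\Big)dx
\end{equation}
over $L$-periodic $\Psi\in H^1$ with $\int|\Psi|^2dx=N$ and $R\,{\rm Im}\int\Psi^*\Psi'dx=N\ell$. We set
\begin{equation}
\Psi=\frac23\psi(y),\quad y=\frac{2x}3,\quad \Lambda=\frac{2L}3,\quad a=\frac32\sqrt{n_0}.
\end{equation}
The energy becomes $-2N/9+(4/27)\int[|\psi'|^2+V(|\psi|)]dy$, with $V(u)=u^2(1-u)^2$. The equilibrium density $4/9$ corresponds to $a=1$.

By a profile we mean a $\Lambda$-periodic function $u\ge0$ in $H^1$ such that $u^2$ has mean $a^2$. We define
\begin{align}
F[u]&=\int[u'^2+V(u)]\,dy,\\
J[u]&=\int\frac{(a^2-u^2)^2}{a^4u^2}\,dy=\int\frac{dy}{u^2}-\frac{\Lambda}{a^2}.
\end{align}
If $u(y_0)=0$, then $u^2\le C|y-y_0|$, and so $J=\infty$.

We eliminate the phase by an argument of the type used by Leggett \cite{Leggett}. Write $\psi=e^{2\pi i\ell y/\Lambda}\phi$. The first factor contributes $N\ell^2/(2R^2)$ to the energy, and $\phi$ has zero momentum. If $\phi=ue^{i\chi}$ has no node, then $\int u^2\chi'=0$ and $\int\chi'=2\pi(j-\ell)$ for an integer $j$. Hence
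\[
4\pi^2(j-\ell)^2=\Big[\int\Big(1-\frac{u^2}{a^2}\Big)\chi'\Big]^2\le J\int u^2\chi'^2 .
\]
Equality holds for $\chi'\propto u^{-2}-a^{-2}$, which satisfies the constraint. If $u$ has a node, we cut the ring there and take $\chi$ constant. Therefore
\begin{align}
E(\ell)&=-\frac{2N}9+\frac{N\ell^2}{2R^2}+\frac4{27}G(\theta),\label{EG}\\
G(\theta)&=\min_u\Big(F[u]+\frac{\theta^2}{J[u]}\Big),\label{G}
\end{align}
where $\theta/(2\pi)$ is the distance from $\ell$ to the nearest integer. For $\theta=0$ the term $\theta^2/J$ is omitted. As Bloch's theorem \cite{FB} requires, it suffices to consider $0\le\ell\le1/2$ and $\theta=2\pi\ell$.

On sets that are bounded in $H^1$, $1/J$ is continuous under uniform convergence (use Fatou's lemma if the limit has a node). The minimum in Eq.~(\ref{G}) is therefore attained. For the same reason, if $(\Lambda,\theta)$ converges, a subsequence of minimizers converges uniformly to a minimizer, and $\int u'^2$ converges as well.

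The function $G$ is an infimum of nondecreasing affine functions of $\theta^2$. It is thus continuous, nondecreasing, and concave in $\theta^2$. For $\theta>0$ we assign to a profile the number
\begin{equation}
v=\frac{\theta}{a^2J[u]} .
\end{equation}
For a minimizer, $G'=2a^2v$ wherever the derivative exists. The propagation velocity $(R/N)\,dE/d\ell$ is then $\ell/R+2v/3$, so that $v$ measures the departure from rigid rotation.

We say that there is a {\it level crossing} at $\theta$ if two minimizers have different values of $v$. Their density profiles then differ, and the slope of $E(\ell)$ jumps. We will use the following criterion.

{\it Crossing criterion.} Let $0<\theta_1<\theta_2$. Suppose that some minimizer has $v>v_0$ at $\theta_1$, some minimizer has $v<v_0$ at $\theta_2$, and no minimizer has $v=v_0$ on $[\theta_1,\theta_2]$. Then at some point of this interval minimizers with $v>v_0$ and $v<v_0$ coexist.

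Indeed, consider the set of $\theta$ that have a minimizer with $v\ge v_0$, and the set that have one with $v\le v_0$. They are closed and nonempty, and they cover the interval, so they intersect.

Finally, we subtract from $V$ its tangent, as a function of $u^2$, at $u=a$. The remainder is $(a-u)^2[u^2+(a-1)(2u+a)]$, which equals $k^2w^2$ with
\begin{equation}
k=\frac{a^2-u^2}{u},\qquad w^2=\frac{u^2}{a}\Big[a-1+\frac{u^2}{(a+u)^2}\Big].
\label{kw}
\end{equation}
Here $w^2$ may be negative if $a<1$. For every profile,
\begin{equation}
F-\Lambda V(a)=\int(u'^2+k^2w^2)\,dy,\quad a^4J=\int k^2dy .
\label{id}
\end{equation}

\section{Ground state -- Non-rotating problem}

For $a\ge1$, Eq.~(\ref{id}) shows that the ground state is homogeneous. In this section we take $a\le1$.

\subsection{States close to the homogeneous solution}

Let $|u-a|\le\delta$, with $\delta$ small. We apply Wirtinger's inequality to $u^2-a^2$, which has zero mean, and get $\int u'^2\ge(\pi/\Lambda)^2(1-C\delta)\int k^2$. Since $w^2(a)=a^2-3a/4$, Eq.~(\ref{id}) gives
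\begin{gather}
F-\Lambda V(a)\ge(v_\Lambda^2-C\delta)\,a^4J,\label{local}\\
v_\Lambda^2=a^2-\frac{3a}4+\frac{\pi^2}{\Lambda^2},\nonumber
\end{gather}
locally uniformly in $\Lambda$. The bound is saturated, up to the value of $C$, by $u^2=a^2[1+\alpha\cos(2\pi y/\Lambda)]$.

The quantity $2v_\Lambda/3$ is the speed of sound of Ref.~\cite{OK},
\begin{equation}
c=\sqrt{n_0-\frac12\sqrt{n_0}+\frac1{4R^2}} .
\end{equation}
It is real and positive for $\Lambda<\Lambda_s$, where $\Lambda_s=2\pi/\sqrt{3a-4a^2}$ if $a<3/4$, and $\Lambda_s=\infty$ otherwise.

\subsection{Transition from the homogeneous to the localized state}

Fix $a<1$ and write $u(y)=g(y/\Lambda)$. Then
\begin{equation}
F-\Lambda V(a)=\frac{T[g]}{\Lambda}+\Lambda Y[g],
\label{scale}
\end{equation}
where $T=\int_0^1g'^2$ and $Y=\int_0^1[V(g)-V(a)]$. It follows that there is a length $\Lambda_c=2L_c/3$ with the following properties. The homogeneous state is the only ground state for $\Lambda<\Lambda_c$, it is a ground state at $\Lambda_c$, and it is not one for $\Lambda>\Lambda_c$.

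This length is finite, because $Y<0$ for a profile that is close to $0$ or $1$ on most of the ring. It is positive, because $k^2w^2\ge-(u-a)^2$ and $g$ takes the value $a$, so that $Y\ge-T$.

We claim that
\begin{equation}
\Lambda_c<\Lambda_s\qquad\text{for}\quad n_t<n_0<4/9 .
\label{first}
\end{equation}
Only the case $a<3/4$ needs proof. Set $\Lambda=\Lambda_s$, $q=2\pi/\Lambda$ and $s=3-4a$, so that $q^2=as$. Consider
\[
u^2=a^2(1+\alpha\cos qy+\beta\cos2qy),\qquad\beta=O(\alpha^2).
\]
To fourth order in $\alpha$, the averages over the ring are
\begin{align*}
\langle u'^2\rangle&=\frac{a^3s}4\Big(\frac{\alpha^2}2+2\beta^2-\frac34\alpha^2\beta+\frac{\alpha^4}8\Big),\\
\langle V\rangle-V(a)&=a^3\Big(-\frac s8(\alpha^2+\beta^2)+\frac{3\alpha^2\beta}{32}-\frac{9\alpha^4}{512}\Big).
\end{align*}
For $\beta=(2s-1)\alpha^2/(8s)$ their sum is
\begin{equation}
\frac{a^3\alpha^4}{512\,s}\,(4s^2+3s-3).
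\end{equation}
This is negative for $s<(\sqrt{57}-3)/8$, that is, for $n_0>n_t$. The homogeneous state is then not a ground state at $\Lambda_s$, which proves Eq.~(\ref{first}).

By Eqs.~(\ref{local}) and (\ref{first}), inhomogeneous ground states with $\Lambda$ near $\Lambda_c$ stay at a fixed distance from $u=a$. Letting $\Lambda$ decrease to $\Lambda_c$, we find that at $\Lambda_c$ they form a nonempty compact set, which coexists with the homogeneous state.

\subsection{Thomas-Fermi limit and surface energy}

Let $\Lambda\to\infty$ with $a_0\le a\le1$, where $a_0>0$ is fixed, and define
\begin{equation}
D=\Lambda(1-a^2)=\frac{2L}3-\frac{3N}2 .
\end{equation}
The kink $1/(1+e^{-y})$ has energy $2\int_0^1u(1-u)\,du=1/3$. We join two kinks and cut off their tails. This gives a function $U$ on the line that has a node, equals $1$ outside a bounded interval, and has energy arbitrarily close to $2/3$.

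If $D\ge\int(1-U^2)$, we turn $U$ into a profile by inserting an empty interval at the node. Otherwise we multiply it by $1+O(1/\Lambda)$. In both cases $J=\infty$, and hence for all $\theta$
\begin{equation}
G(\theta)\le\frac23+o(1).
\label{up}
\end{equation}

Now take any sequence of minimizers, and let $m=\min u$. Since $F$ is bounded and $\int u^2\to\infty$, we have $\max u\ge1-o(1)$. Along a subsequence, one of two cases occurs.

{\it Broken ring}, $m\to0$. We complete the square, as in the theory of phase boundaries \cite{Modica}:
\begin{equation}
F=\int(|u'|-\sqrt V)^2dy+2\int|u'|\sqrt V\,dy .
\label{square}
\end{equation}
The second term is at least $2/3-o(1)$. By Eq.~(\ref{up}), $G\to2/3$ and $\max u\to1$, while the first term and $\theta^2/J$ both tend to zero.

{\it Filled ring}, $m\ge m_0>0$. By the triangle inequality, $\Lambda(1-a)^2\le\int(1-u)^2\le F/m_0^2$. Thus $a\to1$ and $\Lambda V(a)$ is bounded.

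\section{Rotating problem}

\subsection{Droplets of ``low'' density}

We first show, for any $N$ and $L$, that {\it an yrast state has no node if $\theta<\pi$}. Suppose that a minimizer vanishes at $y=0$. It then minimizes $F$ among profiles that vanish there. Hence $u''=(1-\lambda-3u+2u^2)u$ on $(0,\Lambda)$, with a multiplier $\lambda$. Uniqueness for this equation, together with its first integral, shows that $u$ has no other zero and that $u'(0)=-u'(\Lambda)=p>0$.

Replace $u$ by $\sqrt{u^2+t^2}$, normalized, with $t>0$ small. The potential energy and the normalization change by $O(t^2)$, while
\[
\int\frac{t^2u'^2\,dy}{u^2+t^2}=\pi pt+o(t),\qquad \frac1J=\frac{pt}\pi+o(t).
\]
The functional in Eq.~(\ref{G}) changes by $(\theta^2-\pi^2)pt/\pi+o(t)<0$, a contradiction.

So $J$ is finite. Using the same profile at a smaller $\theta$, we see that $G$ is strictly increasing on $[0,\pi]$. Therefore $E(\ell)>E(0)+N\ell^2/(2R^2)$ for every noninteger $\ell$.

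We now prove Eq.~(\ref{jos}). Fix $a<1$, let $\Lambda\to\infty$, and take any sequence of minimizers with $0<\theta<\pi$. This is the broken case of Sec.~III\,C. With $b=\theta/J$, the Euler-Lagrange equation and its first integral are
\begin{align}
u''&=(1-\lambda-3u+2u^2)u+b^2/u^3,\label{EL}\\
u'^2&=V(u)-\lambda u^2+\gamma-b^2/u^2,\label{FI}
\end{align}
with constants $\lambda$ and $\gamma$. We fix a small $\delta>0$ and proceed in three steps.

{\it The constants.} Outside a set of bounded length, $u$ is within $\delta$ of $0$ or of $1$. Since $0<a<1$, each of these two regions occupies a finite fraction of the ring. Thus $1/J$ and $b$ are $O(1/\Lambda)$, and
\[
\int\frac{b^2}{u^2}\,dy=\frac{\theta^2}J+\frac{b^2\Lambda}{a^2}\to0 .
\]
Equation (\ref{square}) and the Schwarz inequality give $\int|u'^2-V|\to0$. By Eq.~(\ref{FI}), $\int|\gamma-\lambda u^2|\to0$. Comparing the two regions, we obtain $\lambda,\gamma=o(1/\Lambda)$.

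{\it The width of the gap.} A periodic solution of Eq.~(\ref{EL}) oscillates between its extreme values. Each oscillation costs at least $2/3-o(1)$, so there is only one. We place the minimum at $y=0$, so that $u$ is even, and define $d$ and $y_\delta$ by $u(d/2)=1/2$ and $u(y_\delta)=\delta$. The function $u(d/2+y)$ tends locally to $1/(1+e^{-y})$. Hence
\begin{equation}
y_\delta=\frac d2+\ln\frac{\delta}{1-\delta}+o(1),
\label{yd}
\end{equation}
and $y_\delta$ is of order $\Lambda$.

Where $u\le\delta$ we have $u''\ge u/2$, so the integral of $u$ over this region is at most $4u'(y_\delta)=O(\delta)$. Where $u\ge1-\delta$ we have $(u-1)''=u(2u-1)(u-1)+o(1/\Lambda)$. Multiplying by the sign of $u-1$ and integrating, we find that the integral of $|u-1|$ over this region is also $O(\delta)$. The kink satisfies $\int u(1-u)\,dy=1$. Since $\delta$ is arbitrary,
\begin{equation}
D=\int(1-u^2)\,dy=d+2+o(1).
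\end{equation}

{\it The current through the gap.} The function $\varphi=u\exp(i\int_0^yb/u^2)$ obeys $\varphi''=(1+r)\varphi$, with $r=-\lambda-3u+2u^2$, $\varphi(0)=m$ and $\varphi'(0)=ib/m$. Thus
\[
\varphi(y)=m\cosh y+\frac{ib}m\sinh y+\int_0^y\sinh(y-y')\,r\varphi\,dy' .
\]
Since $\int_0^{y_\delta}|r|=O(\delta)$, Gronwall's inequality gives
\begin{equation}
\varphi(y_\delta)=\tfrac12e^{y_\delta}(m+ib/m)[1+O(\delta)].
\label{match}
\end{equation}
In particular $2b\le|m+ib/m|^2=O(e^{-2y_\delta})$, and so $b\Lambda\to0$. Therefore
\[
\theta=bJ=2\int_0^{y_\delta}\frac b{u^2}\,dy+o(1),
\]
and $\varphi(y_\delta)^2=\delta^2e^{i\theta}[1+o(1)]$. We square Eq.~(\ref{match}), use Eq.~(\ref{yd}), and take the imaginary part. Letting $\delta\to0$ after $\Lambda\to\infty$, we get
\begin{equation}
2b=4e^{2-D}[\sin\theta+o(1)].
\end{equation}
The sequence was arbitrary, so the error is uniform in $\theta$. Integrating $G'=2b$ and using Eq.~(\ref{EG}) proves Eq.~(\ref{jos}).

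The gap thus acts as a Josephson junction between the two ends of the droplet. For the values $N=5$ and $L=30$ of Ref.~\cite{OK}, the prefactor in Eq.~(\ref{jos}) is about $3\times10^{-5}$. The parabolic term at $\ell=1/2$ is about $3\times10^{-2}$, which explains why a parabola fitted those data so well.

\subsection{Droplets of ``high'' density}

For $a\ge1$ the function $w(u)\ge0$ of Eq.~(\ref{kw}) is strictly increasing, with $w(0)=0$. Let $v_s=w(a)$. For $0\le v\le v_s$ define $u_v$ by $w(u_v)=v$, and set
\begin{align}
S(v)&=4\int_{u_v}^ak\sqrt{w^2-v^2}\,du,\\
f_\theta(v)&=2a^2\theta v+S(v),\\
\epsilon_a(\theta)&=\min_{0\le v\le v_s}f_\theta(v).
\end{align}
We show that for fixed $a\ge1$ and $\Lambda\to\infty$, uniformly in $\theta\in[0,\pi]$,
\begin{equation}
G(\theta)=\Lambda V(a)+\epsilon_a(\theta)+o(1).
\label{high}
\end{equation}
Moreover, if $\theta$ tends to a positive limit, {\it every limit point of the yrast values of $v$ minimizes $f_\theta$}.

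{\it Lower bound.} Let $u$ be a minimizer with $\theta>0$, and put $\bar v=w(m)$, where $m=\min u$. Since $\theta=a^2Jv$,
\[
\frac{\theta^2}J=2a^2\theta\bar v-\bar v^2\int k^2dy+a^4J(v-\bar v)^2 .
\]
We add this to Eq.~(\ref{id}). Because $w\ge\bar v$ on the whole ring,
\[
u'^2+k^2(w^2-\bar v^2)\ge2|u'k|\sqrt{w^2-\bar v^2}.
\]
The profile runs from $m$ to $a$ and back. Hence, in a ring of any length,
\begin{equation}
G(\theta)-\Lambda V(a)\ge f_\theta(\bar v)+a^4J(v-\bar v)^2 .
\label{lower}
\end{equation}
If $m=0$, then $v=\bar v=0$ and the bound holds without the last term.

{\it Upper bound.} We have $f_\theta'(v)=2a^2[\theta-\Theta(v)]$, where
\begin{equation}
\Theta(v)=\frac{2v}{a^2}\int_{u_v}^a\frac{k\,du}{\sqrt{w^2-v^2}} .
\label{Theta}
\end{equation}
Since $\Theta\to0$ as $v\to v_s$, a minimizer of $f_\theta$ with $\theta>0$ is either $v=0$ or a solution of $\Theta(v)=\theta$.

In the second case we take the solitary wave $U$ on the line, defined by $U'^2=k^2(w^2-v^2)$ and $\min U=u_v$. It satisfies
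\[
\int k^2dy=\frac{a^2\theta}v,\qquad\int(U'^2+k^2w^2)\,dy=S(v)+a^2\theta v .
\]
The term $\theta^2/J$ adds $a^2\theta v$, and the total is $f_\theta(v)$. In the first case we take the solution with $v=0$, which has a node and energy $S(0)$; for $a=1$ we use the function $U$ of Sec.~III\,C.

We cut off the exponential tails of $U-a$, at an arbitrarily small cost. We then place $U$ on the ring and normalize it by a factor $1+O(1/\Lambda)$. By Eq.~(\ref{id}), this changes the energy by $o(1)$.

The two bounds prove Eq.~(\ref{high}). The convergence is uniform because $G$ is monotonic and $\epsilon_a$ is continuous. Finally, $\theta^2/J\le G-\Lambda V(a)$ is bounded, so $J$ stays away from zero. Equation (\ref{lower}) then forces $v-\bar v\to0$ and $f_\theta(\bar v)-\epsilon_a(\theta)\to0$, as claimed.

\subsection{Droplets of ``medium'' density}

{\it Large rings.} As $\Lambda\to\infty$, uniformly for $a_0\le a\le1$ and $0\le\theta\le\pi$,
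\begin{equation}
G(\theta)=\min\Big\{\frac23,\ \Lambda V(a)+\epsilon_1(\theta)\Big\}+o(1).
\label{medium}
\end{equation}
The function $\epsilon_1$ contains no parameter. It is the minimum over $0\le v\le1/2$ of
\begin{equation}
2\theta v+4\int_{u_v}^1\frac{1-u}u\sqrt{u^4-v^2(1+u)^2}\,du .
\end{equation}

We argue along subsequences. The upper bound $2/3$ is Eq.~(\ref{up}). The other upper bound is needed only when $\Lambda V(a)$ is bounded, so that $a\to1$. It follows from the trial function of Sec.~IV\,B for $a=1$, multiplied by $a[1+O(1/\Lambda)]$.

For the lower bound, the broken case gives $G\to2/3$. In the filled case $a\to1$, so for large $\Lambda$ the function $w$ is real and increasing on $[m_0,\infty)$. This is all that was used in Eq.~(\ref{lower}). The quantity $f_\theta(w(m))$ is continuous in $(a,m,\theta)$, so $G\ge\Lambda V(a)+\epsilon_1(\theta)-o(1)$. This proves Eq.~(\ref{medium}). The same argument shows that, when $\theta$ has a positive limit, $v\to0$ in the broken case. In the filled case $v$ tends to a positive minimizer of $f_\theta$ for $a=1$.

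At $\theta=0$ a minimizer in the filled case is exactly homogeneous, by Eq.~(\ref{id}). Hence $\Lambda_cV(a)\to2/3$, that is, $L_cV(a)\to1$, as $n_0\to4/9$. Applied at $n_0=1/3$, this asymptotic formula gives $L_c\approx74$. Reference \cite{OK} found a homogeneous ground state at $L=60$ and a localized one at $L=90$.

{\it Finite rings.} Fix any density $n_t<n_0<4/9$. Let $K>0$ be the smallest kinetic energy $\frac12\int|\Psi'|^2dx$ among the inhomogeneous ground states at $L=L_c$, and let $c>0$ be the speed of sound in that ring. We show that {\it for every $L<L_c$ close enough to $L_c$ there is a level crossing at}
\begin{equation}
\ell_c=\frac{K}{\pi n_0c}\Big(1-\frac L{L_c}\Big)[1+o(1)],
\label{lc}
\end{equation}
{\it where the propagation velocity drops by $c+o(1)$}.

Put $\Lambda=(1-\tau)\Lambda_c$, $v_c=3c/2$ and $\tilde K=27K/4$. Let $\tau\to0^+$ with $\theta/\tau\to t\in(0,\infty)$. We compare two trial profiles. The sinusoidal profile of Sec.~III\,A, with $\alpha$ chosen so that $v=v_c$, has excess energy $2a^2v_c\theta[1+o(1)]$ over $\Lambda V(a)$. The localized ground state, compressed to the shorter ring, has excess energy $2\tilde K\tau+O(\tau^2)$, by Eq.~(\ref{scale}). Thus
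\begin{equation}
\limsup\frac{G-\Lambda V(a)}\tau\le\min\{2a^2v_ct,\ 2\tilde K\}.
\label{two}
\end{equation}

A subsequence of minimizers converges to a non-rotating ground state at $\Lambda_c$. If the limit is homogeneous, Eq.~(\ref{local}) gives
\[
G-\Lambda V(a)\ge a^2\theta\Big(\frac{v_c^2-o(1)}v+v\Big).
\]
By Eq.~(\ref{two}), this requires $v\to v_c$ and $t\le t_c$, where $t_c=\tilde K/(a^2v_c)$.

If the limit is inhomogeneous, then $J$ stays away from zero and $v\to0$. Also, $T/\Lambda_c+\Lambda_cY\ge0$ for every profile, and so
\[
G-\Lambda V(a)\ge T\Big(\frac1\Lambda-\frac\Lambda{\Lambda_c^2}\Big)\ge[2\tilde K-o(1)]\tau .
\]
This requires $t\ge t_c$.

For any small $\zeta>0$, and then all small $\tau$, the crossing criterion therefore applies on $|\theta/\tau-t_c|\le\zeta$ with $v_0=v_c/2$. Since $t_c=2K/(n_0c)$, we obtain Eq.~(\ref{lc}). On one side of the crossing the yrast state is a weak sound wave. On the other it is a localized state in nearly rigid rotation.

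\section{Connection with solitary-wave excitation}

The function $U$ of Sec.~IV\,B is the solitary wave of Ref.~\cite{POL}. Its velocity is $2v/3$ and its renormalized momentum is $n_0\Theta(v)$. The usual stability criterion \cite{Lin,POL} is $\Theta'<0$. Since $f_\theta''=-2a^2\Theta'$, a wave with $\Theta'>0$ is never a limit of yrast states. We therefore examine the sign of $\Theta'$ for $\eta=a-1\ge0$.

Regard $h=(1-u^2/a^2)\,d\ln u/d\ln w$ as a function of $w$, and extend it by zero for $w>v_s$. The substitution $w=v/\cos t$ in Eq.~(\ref{Theta}) gives
\begin{align}
\Theta(v)&=2\int_0^{\pi/2}h\Big(\frac v{\cos t}\Big)dt,\label{Th}\\
\Theta'(v)&=2\int_v^{v_s}\frac{dh}{dw}\,\frac{dw}{\sqrt{w^2-v^2}}.\label{dTh}
\end{align}
Let $z=u/(a+u)\in(0,1/2]$ and $Q=\eta+2z^2-z^3$. Then
\begin{gather}
w=\frac{z\sqrt{a(\eta+z^2)}}{1-z},\qquad h=\frac{(1-2z)(\eta+z^2)}{(1-z)^2Q},\\
\frac{dh}{dz}=\frac{zZ}{(1-z)^3Q^2},\qquad Z=A-\eta B-2\eta^2,
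\end{gather}
where
\[
A=z^3(1-7z+4z^2),\quad B=2-9z+19z^2-8z^3 .
\]
On $[0,1/2]$ the polynomial $B$ is convex, with $0<B\le2$ and $|B'|\le9$.

Since $0<h<1$ for $0<w<v_s$, we have $0<\Theta<\pi$ for $0<v<v_s$. As $z\to0$, $h\to1$ if $\eta>0$, whereas $h\to1/2$ if $\eta=0$. Thus $\Theta(0^+)=\pi$ above the equilibrium density, and $\Theta(0^+)=\pi/2$ at the equilibrium density.

\subsection{Case of ``high'' density}

Let $\eta\ge1/2048$, which includes all $n_0\ge0.4449$. For $z\ge0.16$ we have $A<0$. For $z\le0.16$ we have $B\ge1$ and $A\le z^3(1-6z)\le1/2048$. Hence $Z<0$, and $\Theta$ decreases strictly from $\pi$ to $0$.

The minimizer of $f_\theta$ is then unique and equals $\Theta^{-1}(\theta)$. By Sec.~IV\,B, the yrast value of $v$ converges to this continuous function, uniformly on compact subsets of $(0,\pi]$. No jump of the velocity survives there as $L\to\infty$, in agreement with the picture of Refs.~\cite{OK,POL}.

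\subsection{Case of density just above equilibrium}

Let $0\le\eta\le10^{-6}$, and let $v_0$ be the value of $w$ at $z=1/40$. We show that
\begin{equation}
\Theta'(v_0)>0 .
\label{pos}
\end{equation}

On $[1/40,1/8]$ we have $A\ge z^3(1-7z)>10^{-5}$, and so $Z>0$. On $[1/8,1/2]$ we have $A'=z^2(3-28z+20z^2)\le-3/1024$, and so $Z$ decreases. Also $Z(1/2)<0$. Thus $Z$ changes sign exactly once on $[1/40,1/2]$, from positive to negative, at a point $z_1$.

Define
\[
\Delta_\eta=(1-z)^2Q^2\sqrt{\eta+z^2},\qquad\omega=(1-v_0^2/w^2)^{-1/2}.
\]
The weight $\omega$ is positive and decreasing. Equation (\ref{dTh}) therefore gives
\begin{equation}
\frac{\sqrt a}2\,\Theta'(v_0)=\int_{1/40}^{1/2}\frac{\omega Z}{\Delta_\eta}\,dz\ge\omega(z_1)\int_{1/40}^{1/2}\frac Z{\Delta_\eta}\,dz .
\end{equation}
We have $\Delta_0=z^5(1-z)^2(2-z)^2\ge9z^5/16$, and
\[
1\ge\frac{\Delta_0}{\Delta_\eta}\ge\Big(1+\frac\eta{z^2}\Big)^{-5/2}\ge1-\frac{5\eta}{2z^2}.
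\]
Using also $A\le z^3$ and $5z/2+B+2\eta\le3$, we obtain
\begin{equation}
\frac Z{\Delta_\eta}\ge\frac A{\Delta_0}-\frac{16\eta}{3z^5}.
\label{est}
\end{equation}
A primitive of $A/\Delta_0$ is
\[
-\frac1{4z}-\ln\frac z{1-z}-\frac2{1-z}+\frac3{4(2-z)} .
\]
The first term on the right of Eq.~(\ref{est}) thus integrates to $6-\ln39+80/39-30/79>4$. The subtracted term integrates to less than $(4/3)\,40^4\eta<3.5$. This proves Eq.~(\ref{pos}).

So $\Theta'>0$ on an interval $(v_-,v_+)$ around $v_0$. These solitary waves violate the stability criterion even for $\eta>0$. They are very slow, $v_0/v_s\approx1/780$, and the range of densities is narrow, so they are easily missed in a numerical scan.

For $0<\eta\le10^{-6}$, choose $\theta_1>0$ below the infimum of $\Theta$ on $(0,v_+]$, and $\theta_2<\pi$ above its maximum on $[v_-,v_s]$. The minimizers of $f_\theta$ exceed $v_+$ at $\theta_1$, they are below $v_-$ at $\theta_2$, and they never lie in $(v_-,v_+)$. By Sec.~IV\,B and the crossing criterion, {\it every sufficiently large ring with}
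\begin{equation}
\frac49<n_0\le\frac49(1+10^{-6})^2
\end{equation}
{\it has a level crossing, and the jump in $v$ is at least $v_+-v_--o(1)$}.

\subsection{Case of ``medium'' density}

By Eq.~(\ref{medium}), a large ring below the equilibrium density is governed by the waves with $a=1$. For these,
\begin{gather*}
w=\frac{u^2}{1+u},\qquad h=\frac{(1-u)(1+u)^2}{2+u},\\
\rho\equiv\frac{dh}{dw}=\Big(\frac{1+u}{2+u}\Big)^3\Big(\frac1u-5-2u\Big).
\end{gather*}
The derivative $d\rho/du$ has the sign of
\[
\frac{3(1/u-5-2u)}{(1+u)(2+u)}-\frac1{u^2}-2<\frac3{2u}-\frac1{u^2}-2<0,
\]
so $\rho$ is a strictly decreasing function of $w$. With $\cosh\xi=v_s/v$, Eq.~(\ref{dTh}) reads
\[
\Theta'(v)=2\xi\int_0^1\rho\Big(v_s\frac{\cosh s\xi}{\cosh\xi}\Big)ds .
\]
The argument of $\rho$ increases with $v$, so the integral decreases strictly. In view of Eq.~(\ref{pos}), $\Theta$ rises from $\pi/2$ to a single maximum, at some $v_m>0$, and then falls to zero. The maximum of $h$ is at $u=(\sqrt{33}-5)/4$ and is smaller than $0.524$. By Eq.~(\ref{Th}), $\Theta<0.524\pi$.

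Since $f_\theta(v)=2/3+2\int_0^v(\theta-\Theta)\,dv'$, we define
\begin{equation}
2\pi\ell_*=\max_{0<v\le v_s}\frac1v\int_0^v\Theta\,dv' .
\end{equation}
The shape of $\Theta$ gives
\begin{equation}
\frac14<\ell_*<0.262 .
\end{equation}
For $0<\theta\le2\pi\ell_*$, the function $f_\theta$ has exactly one positive minimizer. It is the root $v(\theta)\ge v_m$ of $\Theta(v)=\theta$. On this range $\epsilon_1$ increases strictly from $0$ to $2/3$. For $\theta>2\pi\ell_*$ the only minimizer is $v=0$, and $\epsilon_1=2/3$.

Now let $n_0=4/9-\kappa/\sqrt L$ with $\kappa\ge0$ fixed, so that $\Lambda V(a)\to27\kappa^2/32$. This is the one-dimensional analog of the scaling that governs droplet formation in a fluid at rest \cite{Carlen}. For $\kappa<8/9$, let $\ell_\kappa\in(0,\ell_*]$ be the solution of
\begin{equation}
\epsilon_1(2\pi\ell_\kappa)=\frac23-\frac{27}{32}\kappa^2 .
\label{line}
\end{equation}
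We apply the two cases of Sec.~IV\,C. For $0<\ell<\ell_\kappa$ the limit of $G$ is below $2/3$, so the ring is filled and $v\to v(\theta)$. For $\ell_\kappa<\ell\le1/2$ we have $27\kappa^2/32+f_\theta(v)>2/3$ for every $v>0$, so the ring is broken and $v\to0$. No limit point of $v$ lies in $(0,v_m)$. The crossing criterion therefore applies, with the value $v_m/2$, on any small interval around $2\pi\ell_\kappa$.

We conclude that {\it every sufficiently large ring has a level crossing at $\ell_\kappa+o(1)$, where the propagation velocity drops by $2v(2\pi\ell_\kappa)/3+o(1)$}. As $\kappa$ decreases from $8/9$ to $0$, $\ell_\kappa$ increases from $0$ to $\ell_*$. For $\kappa>8/9$ the ring is broken for all $\ell$.

\section{Summary and overview}

We have reduced the yrast problem to a minimization over the density alone, and we have solved it for large rings at all densities. At a fixed density below equilibrium, the droplet rotates rigidly, up to the tunneling term of Eq.~(\ref{jos}). Above equilibrium, the angular momentum is carried by a solitary wave. In a window of width $8/(9\sqrt L)$ below equilibrium, rotation breaks the liquid ring discontinuously at the value $\ell_\kappa$ given by Eq.~(\ref{line}). By symmetry the ring closes again at $1-\ell_\kappa$.

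The level crossing that was observed at one density in Ref.~\cite{OK} occurs, in rings of suitable length, at every density
\[
n_t<n_0\le\frac49(1+10^{-6})^2 .
\]
This interval extends beyond the ``medium'' range $(1/4,4/9)$ at both ends.

Some questions remain open. We have not decided whether crossings occur for $n_0\le n_t$. The largest density at which a jump survives the thermodynamic limit is located only between $a-1=10^{-6}$ and $a-1=1/2048$. Our asymptotic formulas carry no explicit error bounds, so they do not determine the ring length at which the crossing gives way to the smooth ``hybrid'' curve of Ref.~\cite{OK}. Finally, all the results concern the generalized Gross-Pitaevskii functional of a symmetric mixture. The narrow structure above the equilibrium density may be sensitive to corrections to this functional.

\end{document}
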